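\documentclass[prl,onecolumn,final]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Saddle-node bifurcation cascades in optically injected lasers: a proof at finite damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cascades of saddle-node bifurcations with periods $q\cdot2^{n}$ have been found numerically in the rate equations of an optically injected laser. We prove that they exist for every damping $0<\Gamma<1/\sqrt7$, every $B\ge0$, and all but finitely many linewidth enhancement factors $\alpha\ge\sqrt3$. For an open set of detunings, a sweep of the injection strength meets cascades of every basic period $q\ge3$. They are nested to every depth and obey Feigenbaum scaling with universal amplitude ratios. The same lasers have Shilnikov homoclinic orbits. The proof uses no computer assistance.
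\end{abstract}

\maketitle

The optically injected laser is one of the few nonlinear systems in which a three-dimensional model can be compared in detail with experiment \cite{WKSL}. Numerical studies of this model show self-similar families of periodic windows, accumulation points of windows, and accumulations of such points \cite{YS,KW,BG}. San Mart\'{\i}n and Rodr\'{\i}guez-P\'erez \cite{SR} proposed to organize these observations by means of saddle-node (S-N) bifurcation cascades \cite{SM}. These are sequences of S-N bifurcations with periods $q,\,q\cdot2,\,q\cdot2^2,\dots$, where $q$ is the basic period.

In this letter we derive the whole hierarchy of cascades from the rate equations, in an explicit range of material parameters. We first recall what is known about each ingredient. We then introduce the model, state the result and prove it.

\paragraph*{(i) Cascades and self-similar structures.}
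The evidence in \cite{SR} concerns one laser at one detuning. It consists of four or five computed terms of each of three cascades: those of basic periods $3$ and $5$, and one inside the period-$5$ window. Their spacing ratios approach Feigenbaum's constant $\delta=4.669\ldots$

\paragraph*{(ii) The saddle-node--Hopf point.}
The locking boundary contains points with eigenvalues $0,\pm i\nu$, also called Hopf-zero points. Solari and Oppo \cite{SO} studied this bifurcation by averaging, and the threshold $\alpha=\sqrt3$ goes back to that analysis; see also \cite{ZNS}. Homoclinic orbits of the laser have been continued numerically \cite{ZNS,WK}. Recent exact results classify the degenerate locked states \cite{MCM}. To our knowledge, none of this has led to a proof that the model has S-N cascades.

\paragraph*{(iii) Homoclinic orbits.}
Shilnikov orbits near Hopf-zero points were studied in \cite{BV,DIKS}. For analytic systems of the appropriate type, Baldom\'a, Ib\'a\~nez and Seara \cite{BIS} proved their existence provided a Stokes constant \cite{BCS} is nonzero. This constant depends on the entire Taylor series of the field, and in \cite{BCGS} it was shown to be nonzero for two examples with computer assistance. Our main step is to remove the corresponding hypothesis for the laser, outside a finite set of $\alpha$. We continue the singularity analytically to $\alpha=\infty$. There it becomes the singular Michelson equation \cite{Mi}, whose unfolding is known to have a broken connection \cite{MRT}.

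\paragraph*{(iv) Universal scaling.}
For maps close to the Feigenbaum fixed point, the scaling of bifurcation values follows from renormalization theory \cite{CEL,CEK,Ly,CLM}. We use this theory as published. What we have to show is that return maps of the laser reach the region where it applies, and do so transversally.

\medskip
The model is
\begin{equation}\label{laser}
\dot E=K+\big((1+i\alpha)N-i\omega\big)E,\qquad
\dot N=-2\Gamma N-\tfrac12(1+4BN)(|E|^2-1),
\end{equation}
where $2N$ is the inversion variable of \cite{SR}. The material parameters are $\alpha,\Gamma,B$, the detuning is $\omega$, and the control parameter is the injection strength $K$.

Periods are least periods, counted in returns to a fixed cross-section. An \emph{S-N bifurcation} will mean a nondegenerate fold, generically unfolded by $K$, in which an attracting and a saddle periodic orbit are born. We call $K_\infty$ a \emph{Feigenbaum point of period $p$} if a doubling renormalization of the $p$-th return map crosses the stable manifold of the Feigenbaum fixed point transversally at $K=K_\infty$. The details of this definition are in (f).

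Cascades are labelled by the set $\mathcal C$ of real $c$ for which $x\mapsto c-x^2$ has a cycle with multiplier $+1$ and period $q=q(c)\ge3$. Every $q\ge3$ occurs.

\begin{theorem}
Let $0<\Gamma<1/\sqrt7$ and $B\ge0$. There is a finite set $\mathcal E(\Gamma,B)$ such that the following holds for every $\alpha\ge\sqrt3$ outside $\mathcal E(\Gamma,B)$.

For a nonempty open set of detunings $\omega$, system \eqref{laser} has a Feigenbaum point of period $1$. Every Feigenbaum point $K_\infty$, of any period $p$, has a constant $C\ne0$ such that for each $c\in\mathcal C$, with $q=q(c)$:
\begin{enumerate}
\item for all large $n$ there is an S-N bifurcation of period $pq\cdot2^n$, at a value $K_{c,n}$;
\item for all large $n$ there is a Feigenbaum point of period $pq\cdot2^n$, at a value $K'_{c,n}$;
\item these values satisfy
\begin{equation}\label{scaling}
\delta^n(K_{c,n}-K_\infty)\to CA_c,\qquad \delta^n(K'_{c,n}-K_\infty)\to CA'_c,
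\end{equation}
where $A_c$ and $A'_c$ are nonzero and depend only on $c$.
\end{enumerate}
The detunings can be chosen so that any prescribed finite collection of these cascades is complete from $n=0$. The construction can be made in any neighborhood of the point $(K_0,\omega_0)$ in \eqref{point}. Every such neighborhood also contains parameters with a Shilnikov homoclinic orbit, and hence with horseshoes.
\end{theorem}

By statement 2 the theorem applies again at each $K'_{c,n}$, so the structure repeats to every depth. The proof occupies paragraphs (a)--(g). We write $O_3$ for terms of order at least three in the state variables.

\paragraph*{(a) The saddle-node--Hopf point.}
Let $N_0>0$ solve $N_0(1+4BN_0)=\Gamma$, and put
\[
P=(1+4BN_0)(1-4N_0^2),\qquad s=\frac{N_0}{\sqrt P},\qquad m=\frac{4BN_0}{1+4BN_0}.
\]
Since $N_0\le\Gamma<1/\sqrt7$, we have $0<s^2<1/3$ and $0\le m<1$. Let $\Omega$ be the negative root of
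\begin{equation}\label{fold}
\alpha\Omega=-s(1-2L),\qquad L=s^2+\Omega^2 .
\end{equation}
Then $L<1/2$, and $\alpha\mapsto\Omega$ maps $[\sqrt3,\infty)$ bijectively onto an interval $[\Omega_1,0)$. Define
\begin{equation}\label{point}
K_0=\sqrt{PL(1-4N_0^2)},\qquad \omega_0=\sqrt P\,(\alpha s-\Omega).
\end{equation}
Put $\lambda=s+i\Omega$, $E=-K_0e^{u+i\phi}/(\lambda\sqrt P)$ and $N=\sqrt P(s+x)$, and use $\sqrt P\,t$ as time. At $(K_0,\omega_0)$ the equations become
\begin{equation}\label{sing}
\dot u+i\dot\phi=\lambda(1-e^{-u-i\phi})+(1+i\alpha)x,\qquad
\dot x=-2sx-\tfrac12\Big(1+\frac ms x\Big)(e^{2u}-1).
\end{equation}

\begin{lemma}\label{nf}
Let $\alpha\ge\sqrt3$. Near the origin of \eqref{sing} and for $(K,\omega)$ near $(K_0,\omega_0)$, an analytic change of variables gives
\begin{equation}\label{normal}
\dot z=\mu-z^2-|w|^2+O_3,\qquad \dot w=(\sigma+i\nu+bz)w+O_3,
\end{equation}
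with $z\in\mathbb R$, $w\in\mathbb C$ and coefficients analytic in $(K,\omega)$. At $(K_0,\omega_0)$ we have $\mu=\sigma=0$, $\nu>0$ and $0<d:=\re b<1$. Moreover $\partial_K\mu\ne0$, and $(\mu,\sigma)$ are local coordinates in the parameter plane.
\end{lemma}

\begin{proof}
The linear part of \eqref{sing} is
\[
\begin{pmatrix}s&-\Omega&1\\ \Omega&s&\alpha\\ -1&0&-2s\end{pmatrix}.
\]
Its trace is zero and its determinant is $\alpha\Omega+s-2sL=0$. Its eigenvalues are $0,\pm i\nu$, where $\nu^2=1+\Omega^2-3s^2>0$. Eigenvectors for $0$ and $i\nu$ are
\[
e_0=\Big(-2s,\ \frac{1-2s^2}{\Omega},\ 1\Big),\qquad
e_1=\Big(-2s-i\nu,\ \frac{s^2-\Omega^2+is\nu}{\Omega},\ 1\Big).
\]
Write $(u,\phi,x)=ye_0+we_1+\bar w\bar e_1$. Then $\nu^2y=su+\Omega\phi+Lx$, and \eqref{sing} gives
\[
\nu^2\dot y=L\Big[\tfrac12(\phi^2-3u^2)-\frac ms xu\Big]+O_3 .
\]
Let $\kappa$ and $\chi$ be the coefficients of $y^2$ and $|w|^2$ in $\dot y$. With $h=s^2/\Omega^2$,
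\[
\nu^2\kappa=\tfrac12(1+h)(1-2s^2)^2-6s^2L+2mL,\qquad
\nu^2\chi=L\big[h(1-2s^2)-3-4s^2-2\Omega^2+4m\big].
\]
By \eqref{fold}, $h(1-2L)^2=\alpha^2\ge3$. Hence $h(1-2s^2)\ge3/(1-2L)\ge3+6L$, and $\chi>0$. Also $h(1-2s^2)^2\ge3$, so
\[
\nu^2(\kappa-1-m)\ge1-L+2s^2-6s^2L+m(L-1+4s^2).
\]
The right side is affine in $m$. It is at least $\frac12-s^2>0$ at $m=0$, and it equals $6s^2(1-L)>0$ at $m=1$. Thus $\kappa>1+m$.

Let $\tilde b$ be the coefficient of $yw$ in $\dot w$. The derivative of the divergence along $e_0$ is $2\kappa+2\re\tilde b$. Computed from \eqref{sing}, it is $2+2m$. Put $z=-\kappa y$, scale $w$ by $\sqrt{\kappa\chi}$, and apply the usual quadratic normalization \cite[Sec.~8.5]{Ku}. The normalization is polynomial in the state and, by the implicit function theorem, analytic in the parameters. We obtain \eqref{normal} with $d=1-(1+m)/\kappa\in(0,1)$.

For general $K$, the exponential in the first equation of \eqref{sing} is multiplied by $K/K_0$. So $\partial_K\dot y=-L/(\nu^2K_0)\neq0$ at the origin, and $\partial_K\mu\ne0$.

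Finally, the surface of equilibria of \eqref{laser} has coordinates $N$ and $\alpha N-\omega$, as in \cite{MCM}. On it the trace of the Jacobian is $2N-2\Gamma/(1+4BN)$, a function of $N$ with positive derivative. At $N=N_0$ the scaled determinant has $\Omega$-derivative $\alpha-4s\Omega>0$. Trace and determinant therefore have independent differentials on this surface. In \eqref{normal}, its tangent plane is $D\mu=Dw=0$, and the two differentials are $2D\sigma+2(d-1)Dz$ and $-2\nu^2Dz$. Hence $D\sigma\ne0$ on $\ker D\mu$.
\end{proof}

We now include $\alpha=\infty$. In \eqref{sing} put $(u,\phi,x)=(\Omega^2U,\Omega\Phi,\Omega^2X)$ and eliminate $\alpha$ by \eqref{fold}. The resulting field is holomorphic in $\Omega$, also at $\Omega=0$, where it is
\[
\dot U=sU-\Phi+X+\tfrac s2\Phi^2,\qquad \dot\Phi=s\Phi-s(1-2s^2)X,\qquad \dot X=-2sX-U.
\]
Eliminating $U$ and $X$ gives the singular Michelson equation
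\begin{equation}\label{mich}
\dddot\Phi+(1-3s^2)\dot\Phi=\tfrac12s^2(1-2s^2)\,\Phi^2 .
\end{equation}
Its $y^2$ coefficient is nonzero and its divergence vanishes, so $d=1$. We thus have an analytic family of Hopf-zero points over the \emph{compact} interval $[\Omega_1,0]$.

\paragraph*{(b) Invariant curves over two half-discs.}
Say that a Hopf-zero point has an \emph{analytic axis} if a smooth holomorphic invariant curve passes through it, tangent to the null eigenvector. We show that the absence of such a curve breaks the connection between the two equilibria born at the point. The link between Stokes phenomena and the separatrices of merging equilibria goes back to work such as \cite{Gl}; see also \cite{BCS,Kr}. We prove the version that we need.

Complexify \eqref{normal}, replacing $(w,\bar w)$ by $w=(w_1,w_2)$, and write it as
\[
\dot z=f(z,w),\qquad \dot w=h(z,w)=\diag(\lambda_j+b_jz)\,w+O_3 .
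\]
We treat two families together.
\begin{itemize}
\item[(U)] The unfolding at fixed $\alpha$, with $\mu=\eps^2$, $\sigma=\eta\eps$, $0<\eps\ll1$ and $|\eta|\le1$.
\item[(H)] The singular fields, with $\eps=0$ and $\Omega$ in a small complex neighborhood of a point of $[\Omega_1,0]$. We scale time so that $\lambda_{1,2}=\pm i$. The coefficient of $w_1w_2$ in $f$ plays no role here and is not normalized.
\end{itemize}

Solve $h(z,\psi_1(z))=0$, so that $\psi_1=O(z^3)$. The function $f(z,\psi_1(z))$ has two zeros $\pm\eps+O(\eps^2)$, which coincide if $\eps=0$. A real affine change $z\mapsto(1+O(\eps))z+O(\eps^2)$ moves them to $\pm\eps$. Put $g=\eps^2-z^2$ and $w=\psi_1+gw^{(1)}$. Then $f=gV(z,w^{(1)})$, where $V=1+O(|z|+\eps)$ is holomorphic. Invariant graphs satisfy
\[
g\,\frac{dw^{(1)}}{dz}=h_1(z,w^{(1)}):=\frac{h(z,\psi_1+gw^{(1)})}{gV}-\psi_1'-g'w^{(1)},
\]
and $h_1$ is holomorphic. Next solve $h_1(z,\psi_2(z))=0$ and put $w^{(1)}=\psi_2+gw^{(2)}$. This gives
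\[
g\,\frac{dw^{(2)}}{dz}=M(z)w^{(2)}-\psi_2'+g\,O(|w^{(2)}|^2),\qquad
M=\frac{\diag(\lambda_j+b_jz)}{V(z,0)}+4z+O(|z|^2+\eps^2).
\]
Subtract $M^{-1}\psi_2'$ from $w^{(2)}$ and diagonalize $M$. Then replace its eigenvalues by their affine interpolants at the zeros of $g$. Each step produces only terms divisible by $g$, so we reach
\begin{equation}\label{red}
g\,v'=\Lambda(z)v+gF(z,v).
\end{equation}
Here $\Lambda$ is diagonal and affine in $z$. The function $F$ is holomorphic and uniformly bounded for $|z|\le r_0$, $|v|\le2$, with $r_0$ independent of $\eps$.

For real parameters $V(z,0)$ is real on the real axis. The formula for $M$ therefore gives
\begin{equation}\label{signs}
\re\Lambda_j'>0,\qquad \pm\re\Lambda_j(\pm\eps)\ge0 .
\end{equation}
Indeed, in (U) we have $\re\Lambda_j(\pm\eps)=\eps(\eta\pm(d+4))+O(\eps^2)$. In (H) we have $\Lambda_j(0)=\pm i$, and $\re\Lambda_j'=d+4$ for real $\Omega$.

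Let $D_\pm=\{|z|\le r,\ \pm\re z\ge0\}$, with $r>\eps$. Let $\zeta(t)$ solve $\dot\zeta=g(\zeta)$, $\zeta(0)=z\in D_+$. On the imaginary axis $g\ge0$, and $\frac{d}{dt}|\zeta|^2=2(\eps^2-|\zeta|^2)\re\zeta$. Hence for $t\ge0$ the solution stays in $D_+$, and
\[
|\eps+\zeta|\le\eps+\max(\eps,|z|)\le2|\eps+z| .
\]
Its path is a circular arc or a segment, of length at most $2\pi r$. By \eqref{signs}, the kernel
\[
\mathcal K(t,z)=\exp\Big(-\int_0^t\Lambda(\zeta(t'))\,dt'\Big)=e^{-\Lambda(\eps)t}\Big(\frac{\eps+\zeta(t)}{\eps+z}\Big)^{\Lambda'}
\]
is uniformly bounded. Consider the equation
\begin{equation}\label{int}
v(z)=-\int_0^\infty \mathcal K(t,z)\,F(\zeta,v(\zeta))\,g(\zeta)\,dt ,
\end{equation}
with $v(0)=0$ if $\eps=0$. Its right side acts on the unit ball of functions continuous on $D_+$ and holomorphic inside, with norm and Lipschitz constant $O(r)$. For a small fixed $r$ it has a unique fixed point $v_+$, which solves \eqref{red}. Reversing time gives a solution $v_-$ on $D_-$.

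Both solutions extend across the imaginary diameter wherever $g\ne0$, since \eqref{red} is regular there. In (H) they depend holomorphically on $\Omega$. The corresponding invariant graphs satisfy $|w|\le\mathrm{const}\,(|z|^2+\eps^2)$.

\begin{lemma}\label{axis}
In {\rm(H)}, an analytic axis exists if and only if $v_+=v_-$ on the imaginary diameter. In {\rm(U)}, if the Hopf-zero point has no analytic axis, then $v_+(0)\ne v_-(0)$ for all small $\eps>0$ and all $|\eta|\le1$.
\end{lemma}

\begin{proof}
If $v_+=v_-$ on the diameter, Morera's theorem glues them into an analytic axis.

Conversely, an analytic axis is a graph $w=O(z^2)$, so $w^{(1)}$ is holomorphic. Its equation at $z=0$ gives $w^{(1)}(0)=0$. Then $h_1(z,w^{(1)})=O(z^2)$ gives $w^{(1)}-\psi_2=O(z^2)$. So $v$ is holomorphic, and \eqref{red} gives $v(0)=0$. By variation of constants, $v$ solves \eqref{int} and its time reverse on smaller half-discs. Thus $v=v_\pm$ there. Uniqueness for \eqref{red} extends the equality $v_+=v_-$ to the whole diameter.

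Now suppose that $v_+(0)=v_-(0)$ along a sequence with $\eps\to0$. For $\eps>0$ the function $g$ has no zero on the diameter, so $v_+$ and $v_-$ agree along it. They define invariant graphs over the fixed disc $|z|<r$, with $|w|\le\mathrm{const}\,(|z|^2+\eps^2)$. By Montel's theorem a subsequence converges, and the limit is an analytic axis.
\end{proof}

\paragraph*{(c) The exceptional set is finite.}
We use the principle that one divergent member of an analytic family forces divergence for most members; compare \cite{PM}.

\begin{lemma}\label{finite}
Only finitely many $\Omega\in[\Omega_1,0]$ have an analytic axis.
\end{lemma}

\begin{proof}
First take $\Omega=0$. Scale \eqref{mich} to $\dddot\Phi+\dot\Phi=\Phi^2$. On an analytic axis we would have $\dot\Phi=G(\Phi)$, with $G=O(\Phi^2)$ convergent and $G+\frac12G(G^2)''=\Phi^2$. Then $\psi(y)=-G(iy)$ satisfies
\[
\psi=y^2+\tfrac12\psi\,(\psi^2)'' .
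\]
This determines the series recursively. It is $\psi=\sum_{k\ge1}a_ky^{2k}$, with $a_1=1$ and all $a_k\ge0$. Keeping only one of the nonnegative contributions to $a_{k+1}$, we get
\[
a_{k+1}\ge(k+1)(2k+1)\,a_k .
\]
The series diverges, so there is no analytic axis at $\Omega=0$.

By Lemma \ref{axis}, the set of $\Omega$ with an analytic axis is locally the common zero set of the holomorphic functions $\Omega\mapsto v_+(z;\Omega)-v_-(z;\Omega)$, where $z$ runs over the diameter. So this set is closed, and near each point it is either finite or a whole neighborhood. Its accumulation points therefore form an open and closed subset of $[\Omega_1,0]$. That subset omits $0$, so it is empty. Compactness finishes the proof.
\end{proof}

Let $\mathcal E(\Gamma,B)$ be the corresponding finite set of $\alpha$. From now on $\alpha\notin\mathcal E(\Gamma,B)$.

\paragraph*{(d) The existence of homoclinic loops.}
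The geometric mechanism in the next lemma is that of \cite{BV,DIKS,BIS}.

\begin{lemma}\label{loop}
Arbitrarily near $(K_0,\omega_0)$ there are parameters $(K_h,\omega_h)$ with a homoclinic loop to a saddle-focus. After scaling time, its eigenvalues are $-\gamma$ and $\rho\pm i$, with $0<2\rho<\gamma$ and $\partial_K\rho\ne0$. The loop does not persist on a whole neighborhood of $(K_h,\omega_h)$.
\end{lemma}

\begin{proof}
In the real family (U), put $z=\eps Z$ and $w=\eps e^{i\nu t}W$, and use $\eps t$ as time. On bounded sets the system is an $O(\eps)$ perturbation of
\begin{equation}\label{avg}
\dot Z=1-Z^2-|W|^2,\qquad \dot W=(\eta+bZ)W .
\end{equation}
The estimate holds in $C^1$ in the state, uniformly in time. Take $|\eta|\le\eta_0$, where $\eta_0<\min(d,1-d)$ is small. There are saddle-foci $P_\pm$ near $Z=\pm1$, $W=0$. The manifolds $W^u(P_+)$ and $W^s(P_-)$ are two-dimensional.

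Along \eqref{avg}, the function $H=Z^2+|W|^2/(1+d)-1$ satisfies
\[
\dot H=-2ZH+\frac{2\eta|W|^2}{1+d}.
\]
For $\eta=0$ both surfaces lie on $H=0$ and cross $Z=0$ transversally. For small $\eta$ they first meet that plane in circles of radii $r^u(\eta)$ and $r^s(\eta)$. Integrating the equation for $H$ from the equilibria shows that $H$ has the sign of $\eta$ on the first circle, and the opposite sign on the second. So $r^u-r^s$ has the sign of $\eta$.

Local invariant manifolds of a hyperbolic point, and finite-time flows, vary continuously under such perturbations. The true surfaces therefore meet $Z=0$ in analytic closed curves $C^u$ and $C^s$. These are graphs over the angle, with radii $r^u+o(1)$ and $r^s+o(1)$ as $\eps\to0$, uniformly in $\eta$.

The graphs of $v_+$ over $[0,\eps]$ and of $v_-$ over $[-\eps,0]$ are branches of the curves $W^s(P_+)$ and $W^u(P_-)$. They lie within $O(\eps)$ of the $Z$-axis. By Lemma \ref{axis} they meet $Z=0$ at different points.

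Follow the first branch backward from $Z=0$. It enters a fixed small neighborhood of $P_-$ at a distance $O(\eps)$ from the local unstable curve, but not on that curve. So it leaves the neighborhood at a distance $o(1)$ from $W^s(P_-)$. It then returns transversally to $Z=0$, at a point $Q$ of radius $r^s+o(1)$. This happens for every $|\eta|\le\eta_0$, and $Q$ is analytic in the parameters.

Fix a small $\eps$. The signed radial distance from $C^u$ to $Q$ is analytic in $\eta$ and has opposite signs at $\pm\eta_0$. It therefore has an isolated zero, at which there is a homoclinic loop to $P_+$.

The normalized eigenvalues of $P_+$ are analytic in $(\eps,\sigma)$, with
\[
\gamma=2\eps/\nu+O(\eps^2),\qquad \rho=(\sigma+d\eps)/\nu+O(\eps^2+\sigma^2).
\]
Since $0<\eta+d<1$, we get $0<2\rho<\gamma$. Since $|\partial_K\eps|=|\partial_K\mu|/(2\eps)\to\infty$ while $\partial_K\sigma$ is bounded, we get $\partial_K\rho\ne0$.
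\end{proof}

As $\rho<\gamma$, Shilnikov's theorem \cite{Sh} applies to the reversed flow and gives horseshoes. This proves the last sentence of the theorem.

\paragraph*{(e) The quadratic family near a loop.}
Rescaling return maps to the quadratic family is a classical idea \cite{TY,PT}, and stable orbits near such loops were studied in \cite{OS}. Here we need convergence on complex domains. We also cannot assume that the loop splits at nonzero speed.

\begin{lemma}\label{resc}
There are detunings $\omega_k\to\omega_h$ and analytic rescalings of the state and of $K$ such that the single-round return maps near the loop converge to
\[
(X,Y)\mapsto(c-X^2,\,X),
\]
uniformly for $(X,Y,c)$ in compact subsets of $\mathbb C^3$. Here $c$ is an affine function of $K$. It may be necessary first to move $K_h$ slightly, keeping the loop.
\end{lemma}

\begin{proof}
\emph{Local passage.} Straighten the invariant manifolds of the saddle-focus, with stable coordinate $x$ and unstable coordinates $w\in\mathbb R^2$. Divide the field by a nonvanishing function to make the $x$-equation linear. Linearize on $x=0$ by Poincar\'e's theorem. The terms linear in $w$ form a Fuchsian system in $x$ whose exponents differ by a nonreal number. A substitution $w\mapsto T(x)w$ with $T(0)=I$ therefore makes them constant. All steps are analytic in the parameters, and they give
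\[
\dot x=-\gamma x,\qquad \dot w=Jw+x\,O(|w|^2),\qquad J=\begin{pmatrix}\rho&-1\\1&\rho\end{pmatrix}.
\]
After scaling, this holds for complex $|x|,|w|\le2$, and the loop enters through $\Sigma=\{x=1\}$.

Put $\beta=e^{-2\pi k\rho}$, and start on $\Sigma$ at $w=\beta a$ with $a$ bounded. The vector $\tilde w=e^{-Jt}w$ has derivative $O(|e^{(\rho-\gamma)t}|\,|\tilde w|^2)$, and the exponential is integrable. Hence, as long as the orbit stays in the domain, at time $2\pi k+\theta$ we have
\begin{equation}\label{pass}
w=e^{J\theta}(a+O(\beta)),\qquad x=e^{-\gamma(2\pi k+\theta)}=o(\beta^2).
\end{equation}
These estimates also hold for complex $a$, $\theta$ and $K$ near real values.

\emph{Global passage.} Let $\Sigma'$ be the half-plane bounded by the $x$-axis that contains the point of the loop with $x=0$, $|w|=1$. Use on it the coordinate $x$ and a coordinate $y$ along $x=0$. The flow gives an analytic local diffeomorphism $G:\Sigma'\to\Sigma$. Choose $y$ and rotate the $w$-plane, analytically in the parameters, so that
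\[
G(y,x)=\big(S+O(y^2),\ y\big)+O(x).
\]
The analytic function $S(K,\omega)$ vanishes exactly when the loop is present. By Lemma \ref{loop}, $S\not\equiv0$.

For the linear flow at $(K_h,\omega_h)$, let $\Theta(a)$ be a branch of the time at which $e^{Jt}a$ meets $\Sigma'$. Let $\Psi(a)$ be the value of $y$ at that time. The curve $\Psi=0$ is a logarithmic spiral. Choose on it a point $a^*$ with vertical tangent and $\Theta(a^*)>0$. Then $a_1^*\ne0$, and either sign of $a_1^*$ is available. The spiral has nonzero curvature, and $\Theta$ changes at unit rate along it. So at $a^*$
\begin{equation}\label{nd}
\Psi=\partial_2\Psi=0,\qquad \partial_1\Psi\ne0,\qquad \partial_2^2\Psi\ne0,\qquad \partial_2\Theta\ne0 .
\end{equation}

\emph{Parameters.} We choose $\omega_k$ and an affine parametrization of $K$ by $\zeta$ so that, on a small complex disc,
\[
S/\beta\to\hat S(\zeta),\qquad \hat S(0)=a_1^*,\qquad \hat S'(0)\ne0 .
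\]
If $S(\cdot,\omega_h)\not\equiv0$, write it as $(K-K_h)^jS_1$ with $S_1(K_h)\ne0$. Give $a_1^*$ the sign of $S_1$, and define $r_k>0$ by $r_k^jS_1=a_1^*\beta$, evaluated at $(K_h,\omega_h)$. Put $\omega_k=\omega_h$ and $K=K_h+r_k(1+\zeta)$. Since $kr_k\to0$, we get $\hat S=a_1^*(1+\zeta)^j$.

Otherwise write $S=(\omega-\omega_h)^jS_1$ with $S_1(\cdot,\omega_h)\not\equiv0$. Move $K_h$ slightly so that $S_1(K_h,\omega_h)\ne0$, and define $r_k$ as before. Put $\omega_k=\omega_h+r_k$ and $K=K_h+\zeta/k$. Then $\hat S=a_1^*\exp(2\pi\zeta\,\partial_K\rho)$. In both cases $\partial_\zeta\log\beta$ is bounded.

\emph{Rescaling.} On $\Sigma'$ put $y=\beta\xi$ and $x=e^{-\gamma(2\pi k+\theta)}$. By \eqref{pass}, the return map has the form
\[
\beta\bar\xi=\Psi_k(\xi,\theta,\zeta),\qquad \bar\theta=\Theta_k(\xi,\theta,\zeta).
\]
Here $\Psi_k\to\Psi(\hat S(\zeta),\xi)$ and $\Theta_k\to\Theta(\hat S(\zeta),\xi)$ on a fixed complex neighborhood of $(a_2^*,\Theta(a^*),0)$. The variable $\theta$ enters only through the term $O(x)$ of $G$. Therefore $\partial_\theta\Psi_k$ and $\partial_\theta\Theta_k$ are $O(x/\beta)=o(\beta)$.

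Consider the equations $\Psi_k=\beta\xi$, $\partial_\xi\Psi_k=0$, $\Theta_k=\theta$. By \eqref{nd} their limit has a nonsingular Jacobian. So they have real solutions $(\xi_k,\theta_k,\zeta_k)\to(a_2^*,\Theta(a^*),0)$. With $\beta_k=\beta(\zeta_k)$, put
\[
\xi=\xi_k+\beta_kX,\qquad\theta=\theta_k+\beta_kY,\qquad\zeta=\zeta_k+\beta_k^2c .
\]
Then $\beta=\beta_k(1+O(\beta_k^2))$, and Taylor's formula gives
\[
\bar X=(\partial_1\Psi)\,\hat S'(0)\,c+\tfrac12(\partial_2^2\Psi)X^2+o(1),\qquad \bar Y=(\partial_2\Theta)X+o(1),
\]
uniformly on compact complex sets. All three coefficients are nonzero, so linear scalings of $X$, $Y$ and $c$ finish the proof.
\end{proof}

Taking $(\bar Y(X,Y),Y)$ as new coordinates, which is a near-identity change, we may assume that the second component of the map is exactly $X$.

\paragraph*{(f) Cascades with every basic period.}
A \emph{H\'enon-like map} is a map $(x,y)\mapsto(f(x)-e(x,y),x)$, with $f$ unimodal and $e$ small, both holomorphic near their real domains. We use the following published results.

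\begin{itemize}
\item[(R1)] \cite[Secs.~3, 4]{CLM}. Let $f_*$ be the Feigenbaum function. Near $F_*(x,y)=(f_*(x),x)$, in a Banach space of H\'enon-like maps, there is an analytic doubling operator $R$. The map $RF$ is conjugate to $F^2$ on a subdomain disjoint from its image under $F$. The fixed point $F_*$ is hyperbolic, with the single unstable eigenvalue $\delta$. Its unstable manifold is that of $f_*$ among one-dimensional maps.
\item[(R2)] \cite[Hyperbolicity Theorem and Secs.~4, 5]{Ly}. The hybrid classes of quadratic-like germs with connected Julia set are complex hypersurfaces. The quadratic family is transversal to them, and renormalization of any period preserves transversality. The stable manifold of $f_*$ is its hybrid class. The unstable manifold crosses transversally every real hybrid class except that of the period-one fold.
\end{itemize}

We can now complete the definition used in the theorem. A family of return maps $T_K$ has a Feigenbaum point of period $p$ at $K_\infty$ if the following holds for some $j$. The map $T_K^{p2^j}$, restricted to one of $p2^j$ disjoint domains visited cyclically, is analytically conjugate to a curve $F_t$ in the space of (R1), where $t=K-K_\infty$. This curve crosses the local stable manifold of $F_*$ transversally at $t=0$.

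\begin{lemma}\label{pers}
Let $f_t$ be a real analytic family of quadratic-like maps that crosses a hybrid class transversally at $t_0$. Let $I$ be the dynamical interval of $f_{t_0}$. Suppose that real analytic H\'enon-like families $G^{(k)}_t$ converge to $(f_t(x),x)$ on a complex neighborhood of $I^2\times\{t_0\}$. Then for large $k$:
\begin{enumerate}
\item if $f_{t_0}$ has a cycle of period $p$ and multiplier $+1$, then $G^{(k)}$ has an S-N bifurcation of period $p$ at some $t_k\to t_0$;
\item if $f_{t_0}$ has a renormalization of period $p\ge1$ in the class of $f_*$, then $G^{(k)}$ has a Feigenbaum point of period $p$ at some $t_k\to t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A quadratic-like map has one critical point. So it has at most one nonrepelling cycle and at most one cycle of attracting petals. Hence $(f_{t_0}^p)''\ne0$ on the cycle. For $f$ near $f_{t_0}$, let $\Delta(f)$ be the critical value of $f^p(x)-x$ near one point of the cycle.

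The function $\Delta$ is holomorphic. Its differential is nonzero, as one sees by adding to $f$ a polynomial that vanishes at all but one of the points of the cycle. It vanishes on the hybrid class near $f_{t_0}$, so $\ker D\Delta$ is the tangent space of that class. By transversality, $\Delta(f_t)$ has a simple zero at $t_0$.

Thus $(f_t(x),x)$ has a nondegenerate, generically unfolded fold with multipliers $1$ and $0$. Such a fold persists. The second multiplier stays small, so the two orbits born are a sink and a saddle.

(2) By (R2), for large $j$ the renormalizations of $f_t$ of period $l=p2^j$ cross the local stable manifold of $f_*$ transversally. They involve $f_t$ only on the given neighborhood of $I$, because the renormalization domains and their images shrink as $j$ grows, by the complex a priori bounds \cite[Sec.~5]{Ly}. Fix such a $j$.

The map $f_t^{l-1}$ is univalent on the domain around the critical value. As in \cite{CLM,Ha}, put $H(x,y)=(\pi_1G^{l-1}(x,y),y)$, where $G=G_t^{(k)}$, $x$ is near the critical value and $y$ is near the critical point. For large $k$ this map is invertible, and
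\[
H\circ G^l\circ H^{-1}(x,y)=(f_t^l(x)+o(1),\,x).
\]
After affine normalization, these curves converge to a curve transversal to the local stable manifold of $F_*$. Transversal crossings persist, and so does the disjointness of the $l$ domains.
\end{proof}

Apply part 2, with $p=1$, to the families of Lemma \ref{resc} at the Feigenbaum parameter of $c-x^2$. For large $k$, the laser with detuning $\omega_k$ has a Feigenbaum point of period $1$. The argument needs only closeness to the quadratic family on a fixed complex domain. It therefore also applies to all nearby $\omega$, and indeed to all nearby $(\alpha,\Gamma,B,\omega)$.

Now let $K_\infty$ be any Feigenbaum point, with data $p$, $j$ and $F_t$. Fix once and for all a parametrization $\mathcal U(a)$ of the unstable manifold such that $R\,\mathcal U(a)=\mathcal U(\delta a)$. For some $C_0\ne0$,
\begin{equation}\label{conv}
R^kF_{\delta^{-k}t}\to\mathcal U(C_0t)\qquad\text{uniformly for small complex }t.
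\end{equation}
We recall the standard argument \cite{CEL}. Take analytic coordinates $(a,e)$ in which the stable manifold is $a=0$ and $\mathcal U(a)=(a,0)$. In an adapted norm, $R$ acts by
\[
\bar a=\delta a\,(1+O(\|e\|)),\qquad \|\bar e\|\le\vartheta\|e\|,\qquad \vartheta<1 .
\]
By transversality, $F_{\delta^{-k}t}$ has $a=c_0\delta^{-k}t(1+o(1))$ with $c_0\ne0$. After $k$ steps, $e=O(\vartheta^k)$ and
\[
a=c_0t\,(1+o(1))\prod_{i<k}\big(1+O(\vartheta^i)\big).
\]
For small $t$ the same bounds keep the intermediate iterates in the chart. As $k\to\infty$, each factor tends to its nonzero value along the orbit of $F_0$. Dominated convergence gives \eqref{conv}.

For $c\in\mathcal C$, (R2) gives $A_c\ne0$ such that $\mathcal U(A_c)$ lies in the hybrid class of $c-x^2$. Choose $i$ so large that $t_0=A_c\delta^{-i}/C_0$ lies in the domain of \eqref{conv}. The map $\mathcal U(C_0t_0)$ has a cycle of period $q\cdot2^i$ and multiplier $+1$. By part 1 of Lemma \ref{pers}, the family on the left of \eqref{conv} has an S-N bifurcation at some $t_k\to t_0$.

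Put $n=i+j+k$. For the laser, this bifurcation has period $pq\cdot2^n$ and occurs at
\[
K_{c,n}=K_\infty+\delta^{-k}t_k=K_\infty+\delta^{-n}\big(CA_c+o(1)\big),\qquad C=\delta^j/C_0 .
\]
This proves statement 1 and the first limit in \eqref{scaling}. In particular, the spacing ratios of the kind tabulated in \cite{SR} converge:
\[
\frac{K_{c,n-1}-K_{c,n-2}}{K_{c,n}-K_{c,n-1}}\to\delta .
\]

\paragraph*{(g) Accumulation of accumulations.}
The window of the quadratic family that opens at $c$ contains a parameter $c'$ whose period-$q$ renormalization lies in the class of $f_*$. By (R2) there is $A'_c\ne0$ such that $\mathcal U(A'_c)$ lies in the class of $c'-x^2$. Repeat the last argument with $A'_c$, using part 2 of Lemma \ref{pers}. It gives Feigenbaum points $K'_{c,n}$ of period $pq\cdot2^n$, and the second limit in \eqref{scaling} with the same $C$. This proves statements 2 and 3.

It remains to make finitely many prescribed cascades start at $n=0$. Each of them, at whatever depth, is complete in the quadratic family and converges to a Feigenbaum point of that family. By Lemma \ref{pers}, this point persists in the families of Lemma \ref{resc}, and the associated curves $F_t$ converge.

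The proof of \eqref{conv} is uniform along a convergent sequence of transversal curves. So there is one $n_1$ such that the terms with $n\ge n_1$ exist in all sufficiently late families of Lemma \ref{resc}. The finitely many terms with $n<n_1$ persist directly from the quadratic family, by Lemma \ref{pers}. Finally, Lemma \ref{loop} lets us take the loop, and hence all these parameters, as close to $(K_0,\omega_0)$ as we wish. This completes the proof of the theorem. \qed

\medskip
The values $\Gamma=0.035$ and $B=0.015$ used in \cite{SR} satisfy our hypotheses, and their $\alpha=1.987$ exceeds $\sqrt3$. For these values \eqref{point} gives $(K_0,\omega_0)\approx(0.039,0.087)$.

The result has two limitations. First, we do not know whether $\mathcal E(\Gamma,B)$ is empty. The theorem thus covers a punctured neighborhood of $\alpha=1.987$, but does not certify that single value. Second, our cascades lie near the saddle-node--Hopf point and may be very narrow. They are not the particular ones computed at $\omega=1.5$ in \cite{SR}.

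In summary, S-N cascades of every basic period occur for an open, dense, full-measure set of lasers in the region $\alpha>\sqrt3$, $0<\Gamma<1/\sqrt7$, $B\ge0$. They repeat inside their own windows to every depth, which produces accumulation points of accumulation points. By \eqref{scaling}, the relative position of any two cascades at the same Feigenbaum point tends to a number $A_{c_1}/A_{c_2}$ that is the same for all these lasers and at every depth.

\end{document}
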